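\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof}. }
\title{A uniform quantization formula for singular reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The quantization formula for singular reductions holds for shifts in a neighborhood of $0$ which depends on the manifold. We show that one neighborhood works for all manifolds exactly when the group is a circle or is simple of type $A_1$, $A_2$, $B_2$, $G_2$ or $F_4$. For every other group, the shifts at which the formula can fail are dense. We find the best neighborhood for $SU(2)$ and $SU(3)$.
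\end{abstract}

\head{\S 0. Introduction}

Let $G$ be a nontrivial compact connected Lie group with Lie algebra $\g$. Let $(M,\omega)$ be a closed connected Hamiltonian $G$-manifold with moment map $\mu:M\to\g^*$ and equivariant prequantum line bundle $L$. Write $Q(M,L)$ for the equivariant index of the Spin$^c$-Dirac operator. We always assume that $\mu^{-1}(0)\neq\emptyset$, but $0$ may be a singular value.

By a {\it shift} we mean a regular value $a$ of $\mu$ lying in $\mu(M)$. If ${\cal O}_a$ is its coadjoint orbit, then $M_a=\mu^{-1}({\cal O}_a)/G$ is a symplectic orbifold, and $L$ descends to a line orbibundle $L_a$ on it. Tian and Zhang [TZ1, Theorem 0.1] and Meinrenken and Sjamaar [MS] proved that
$$\dim Q(M,L)^G=\dim Q(M_a,L_a)\eqno(0.1)$$
for all shifts in some neighborhood of $0$ depending on $(M,L)$. For $a=0$ this is the conjecture of Guillemin and Sternberg [GS1], proved in [M] and [TZ2].

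We ask whether the neighborhood can be chosen before the manifold. Let ${\bf O}_G$ be the largest open subset of $\g^*$ such that (0.1) holds for {\it every} $(M,L)$ and every shift $a\in{\bf O}_G$.

\stmt{Theorem 0.1.} {\it If $G$ is a circle, or if $\g$ is simple of type $A_1$, $A_2$, $B_2$, $G_2$ or $F_4$, then ${\bf O}_G$ is a neighborhood of $0$. For every other $G$, the set ${\bf O}_G$ is empty.}

\medskip
Identify $\mathfrak{su}(n)^*$ with the traceless Hermitian matrices, so that the weights of $\C^n$ are $E_{jj}-I/n$. Let $\|\cdot\|$ be the operator norm.

\stmt{Theorem 0.2.} {\it For $G=SU(n)$ with $n=2$ or $3$, one has ${\bf O}_G=\{a:\|a\|<1/n\}$.}

\medskip
For any semisimple group, only large isotropy groups can prevent uniformity. Consider the vectors in a Cartan subalgebra which pair positively with some fundamental weight. Let $d_G\geq1$ be the least number of positive roots that are positive on such a vector.

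\stmt{Theorem 0.3.} {\it Let $G$ be semisimple. There is a neighborhood ${\bf O}$ of $0$, depending only on $G$, with the following property. If the isotropy algebra of each point of $M\setminus\mu^{-1}(0)$ has fewer than $d_G$ positive roots, for instance if it is abelian, then (0.1) holds for all shifts $a\in{\bf O}$.}

\medskip
The results of [TZ1], [MS] and [P1] give (0.1) on the chambers of regular values adjacent to $0$. In rank at least two these chambers can be arbitrarily small. Indeed, take $r={\rm rank}\,G$ weight vectors of a representation $V$, no two of whose weights differ by a root. The simplex spanned by these weights consists of critical values for $\mathbb P(V)$, and it can pass as near to $0$ as we like. So walls have to be crossed.

The criterion for crossing a wall without changing the right side of (0.1) is known. It is due to Paradan [P2, Theorem B] for tori, and it corresponds to the weight condition of Teleman [T] in the projective case. What is new here is that, for the groups in Theorem 0.1, the integrality of $L$ forces {\it every} wall near $0$ to satisfy this criterion, and that no other group has this property. The proof compares normal weights with roots, as in the work of Ressayre [R] and Vergne and Walter [VW] on moment polytopes. It also uses nearest points of weight polytopes, as in [K1].

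In Section 1 we recall the wall-crossing criterion. Section 2 contains the key estimate. Section 3 proves the positive statements, and Section 4 constructs the counterexamples.

\head{\S 1. A wall-crossing criterion}

Fix a maximal torus $T$ with Lie algebra $\ft$, integral lattice $\Lambda$, root system $R$ and open positive chamber $C$. Identify $\g$ with $\g^*$ by an invariant metric which is rational on $\Lambda$.

Suppose that a subtorus $S\subset T$ fixes $z\in M$. By Kostant's formula, $\mu(z)|_\fs$ is a weight of $S$. We choose signs so that it is the weight of $L_z$. The isotropy weights $w_j$ at $z$ are normalized by $\mu|_\fs=\mu(z)|_\fs+\pi\sum|z_j|^2w_j$ in equivariant Darboux coordinates. For $w\neq0$, let $n_z(w)$ be the multiplicity of $w$ among them. It is constant on each component $Y$ of $M^S$, so we also write $n_Y(w)$. Let $R_w$ be the set of roots restricting to $w$.

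\stmt{Lemma 1.1.} {\it Suppose that $\zeta=\mu(z)\in\ft$. Let $\h$ be the isotropy algebra of $z$, and let $\h_w$ be the $w$-weight space of $\h\otimes\C$. Then $\dim\h_w\leq\#\{\alpha\in R_w:\la\alpha,\zeta\ra=0\}$ and}
$$n_z(w)\geq\#\{\alpha\in R_w:\la\alpha,\zeta\ra\leq0\}-\dim\h_w.\eqno(1.1)$$

\pf We have $\h\subset\g_\zeta$. By the local normal form [GS2], $T_zM$ contains $T_\zeta{\cal O}_\zeta\oplus\g_\zeta/\h\oplus(\g_\zeta/\h)^*$ as a symplectic $S$-submodule. The isotropy weights of $T_\zeta{\cal O}_\zeta$ are the roots negative on $\zeta$. The other two summands together contribute the weights of $(\g_\zeta/\h)\otimes\C$. $\Box$

\medskip
Let $\gamma\in\Lambda$ be primitive, and let $Z$ be a component of the fixed set of the circle it generates. We call $(\gamma,Z)$ a {\it wall} if some point of $Z$ has isotropy algebra $\R\gamma$ in $\ft$, if $\mu(Z)$ meets $C$, and if the integer $c=\la\mu(Z),\gamma\ra$ is positive. There are finitely many walls. The {\it support} of a wall is the closure of $\mu(Z)\cap C$.

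The weights of this circle are integers $v$, and $R_v=\{\alpha:\la\alpha,\gamma\ra=v\}$. The cross-section $\mu^{-1}(C)$ is a symplectic $T$-manifold whose normal bundle has the negative roots as weights [GS2]. Thus the sum of the positive weights of $\gamma$ on the cross-section, along $Z$, is
$$\eta=\sum_{v>0}v\,\big(n_Z(v)-\#\{\alpha\in R_v:\alpha<0\}\big),\eqno(1.2)$$
and each bracket is a nonnegative integer. We call the wall {\it obstructing} if $c\geq\eta$. In that case, setting $\B=\{\alpha>0:\la\alpha,\gamma\ra>c\}$, we get
$$n_Z(v)=|R_v|-|\B\cap R_v|\qquad\hbox{for all }v>c.\eqno(1.3)$$

The next statement is essentially [P2, Theorem B] applied to the cross-section. Since the cross-section is not compact, we include a proof, which follows [DGMW].

\stmt{Proposition 1.2.} {\it Let $a\in\overline C$ be a shift. If the segment $[0,a]$ meets the support of no obstructing wall, then (0.1) holds.}

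\pf The number $q(a)=\dim Q(M_a,L_a)$ is locally constant on the set of shifts [MS, Theorem 2.5]. We may therefore take $a$ generic in $C$. By convexity [K2], $[0,a]\subset\mu(M)$. By [TZ1], $q(ta)=\dim Q(M,L)^G$ for small $t>0$.

The critical values in $C$ lie in finitely many proper affine subspaces. As $a$ is generic, $(0,a]$ contains finitely many critical values $\xi$, all different from $a$. For each of them there is one primitive $\gamma$, with $c=\la\xi,\gamma\ra>0$, such that every nonzero isotropy algebra on $\mu^{-1}(\xi)$ is $\R\gamma$. The corresponding walls are not obstructing. We must show that $q$ does not jump at $\xi$.

Write $T$ as the product of a torus $T'$ and the circle of $\gamma$. Reduce the cross-section by $T'$ at $\xi|_{\ft'}$, and cut [L] at the levels $c\pm\epsilon$ of $\la\mu,\gamma\ra$. We obtain a compact orbifold with a circle action and an equivariant line orbibundle. Two of its fixed components are the reduced spaces $M_\pm$ on the two sides of $\xi$. There the line bundle has weight $0$ and the normal bundle has weight $\mp1$. Every other fixed component comes from a wall, so its line bundle has weight $c$ and its positive normal weights have sum $\eta>c$.

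The equivariant index is a Laurent polynomial in the circle variable $\tau$. By the orbifold fixed point formula [M, \S3], it is a sum of contributions from the fixed components. A component coming from a wall contributes $O(|\tau|^c)$ at $0$ and $O(|\tau|^{c-\eta})$ at $\infty$. The contribution of $M_-$ tends to its Riemann--Roch number at $0$ and to zero at $\infty$. For $M_+$ the roles of $0$ and $\infty$ are exchanged. Hence the Laurent polynomial is constant, and the two Riemann--Roch numbers are equal. $\Box$

\head{\S 2. Walls near the origin and isotropy groups}

In this section $G$ is semisimple. Equation (1.3) says that some roots are missing from the normal weights of an obstructing wall. We show that, near $0$, they reappear as roots of an isotropy group.

\stmt{Proposition 2.1.} {\it There is $\epsilon_G>0$ with the following property. Let $(\gamma,Z)$ be an obstructing wall, and suppose that $\mu(Z)\cap\ft$ contains a point $\xi$ with $|\xi|<\epsilon_G$. Then there is $z\in Z$ such that:

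{\rm (i)} $\mu(z)\in\ft$, and the isotropy group $G_z$ has a maximal torus $S\subset T$ with $\gamma\in\fs$;

{\rm (ii)} there is an injection $\iota$ from $\B$ to the roots of $(G_z,S)$ with $\la\iota\alpha,\gamma\ra=\la\alpha,\gamma\ra$ for all $\alpha\in\B$.}

\pf Call $\sum_{\alpha\in A}\alpha$, for $A\subset R$, a root sum. There are finitely many polytopes spanned by root sums, and the point of each which is nearest to $0$ is rational. Choose an integer $N\geq1$ such that all these nearest points lie in $N^{-1}\Lambda$. Set $\epsilon_G=(N\sum_{\alpha\in R}|\alpha|)^{-1}$.

Consider triples $(S,Y,d)$ of the following kind. Here $S\subset T$ is a subtorus with $\gamma\in\fs$, and $Y$ is a component of $Z^S$. The function $d$ assigns integers $d_w\geq0$ to the weights $w$ of $S$, in such a way that
$$\sum_{\la w,\gamma\ra=v}d_w=|\B\cap R_v|\ \hbox{ for all }v,\qquad n_Y(w)\leq|R_w|-d_w\ \hbox{ if }d_w>0.\eqno(2.1)$$
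Let $\Sigma$ be the convex hull of the root sums of those $A\subset R$ with $|A\cap R_w|=d_w$ for all $w$. Put
$$\phi(\zeta)=\max_{\sigma\in\Sigma}\la\sigma,\zeta\ra,\qquad\zeta\in\ft.$$
Thus $\phi(\zeta)$ is the sum over $w$ of the $d_w$ largest numbers $\la\alpha,\zeta\ra$ with $\alpha\in R_w$. By Lemma 1.1 and (2.1), all these summands are nonnegative when $\zeta\in\mu(Y)\cap\ft$.

Call the triple admissible if $\phi<1/N$ somewhere on $\mu(Y)\cap\ft$. By (1.3), the circle of $\gamma$ and $Y=Z$ give an admissible triple. Take an admissible triple with $\dim S$ maximal. Let $\zeta=\mu(z)$, with $z\in Y$, minimize $\phi$ on the compact set $\mu(Y)\cap\ft$. Write $\h$ for the isotropy algebra of $z$ and $G_S$ for the centralizer of $S$.

\medskip
{\it Step 1: $\h\cap\g_S=\fs$.} Otherwise $z$ is fixed by a torus $S'\supsetneq S$. This torus lies in $G_S\cap G_\zeta$, a connected group which contains $T$ and preserves $Y$. After moving $z$ by this group, we may assume $S'\subset T$. Let $Y'$ be the component of $Z^{S'}$ through $z$. If $d_w>0$, then summing over the weights $w'$ of $S'$ which restrict to $w$ gives
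$$\sum_{w'}\big(|R_{w'}|-n_{Y'}(w')\big)=|R_w|-n_Y(w)\geq d_w.$$
So we can split each $d_w$ as a sum of numbers $d'_{w'}$ satisfying (2.1) for $Y'$. The new polytope lies in $\Sigma$, so $(S',Y',d')$ is admissible. This contradicts maximality. In particular $S$ is a maximal torus of $G_z$, which proves (i).

\medskip
{\it Step 2: $\phi(\zeta)=0$.} The map $\mu|_Y$ is the moment map of the $G_S$-action on $Y$. By Step 1 it is a submersion at $z$ to the affine space $\zeta+(\fs^\perp\cap\g_S)$. Hence $\zeta$ is a local minimum of the convex function $\phi$ on $\zeta+(\fs^\perp\cap\ft)$. So $\phi$ has a subgradient at $\zeta$ lying in $\fs$. That is, there is $f\in\Sigma\cap\fs$ with $\phi(\zeta)=\la f,\zeta\ra$.

All points of $\Sigma$ have the same orthogonal projection $\sum d_ww$ to $\fs$. Therefore $f$ is the point of $\Sigma$ nearest to $0$, and $Nf\in\Lambda\cap\fs$. Since $\zeta|_\fs$ is a weight of $S$, the number $N\phi(\zeta)$ is an integer. It lies in $[0,1)$, so it vanishes.

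\medskip
{\it Step 3.} Let $d_w>0$. By Step 2, the largest of the numbers $\la\alpha,\zeta\ra$ with $\alpha\in R_w$ is zero. Now (1.1) and (2.1) give
$$|R_w|-\dim\h_w\leq n_Y(w)\leq|R_w|-d_w.$$
As $S$ is a maximal torus of $G_z$, we have $\dim\h_w\leq1$. So $d_w=1$ and $w$ is a root of $G_z$. The first equation in (2.1) yields (ii). $\Box$

\head{\S 3. Uniform neighborhoods}

By Proposition 1.2, it is enough to find a ball about $0$ which contains no point $\xi\in\mu(Z)\cap C$ of an obstructing wall. In rank one such a point is a nonzero weight. This settles the circle and type $A_1$.

\head{a) Proof of Theorem 0.3}

Let $\rho^\vee\in\ft$ pair to $1$ with each simple root. Let ${\bf O}$ be a ball of radius at most $\epsilon_G$ such that $\la\xi,\rho^\vee\ra<1$ on ${\bf O}\cap\ft$. Suppose that $\xi\in{\bf O}\cap C$ lies on an obstructing wall.

The vector $y=\gamma-c\rho^\vee$ satisfies $\la\xi,y\ra>0$, so it pairs positively with some fundamental weight. Every positive root which is positive on $y$ belongs to $\B$. Hence
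$$|\B|\geq d_G.\eqno(3.1)$$
By Proposition 2.1, some $z\in Z$ has an isotropy algebra with at least $d_G$ positive roots. Also $\mu(z)\neq0$, since $\la\mu(z),\gamma\ra=c>0$. This contradicts the hypothesis. $\Box$

\head{b) A limiting argument, and rank two}

\stmt{Lemma 3.1.} {\it Let $G$ be semisimple of rank $r\geq2$. Assume that every semisimple Lie algebra of rank at most $r-2$ has fewer than $d_G$ positive roots. Suppose that, as $(M,L)$ varies, obstructing walls come arbitrarily close to $0$. Then there are vectors $\beta,\gamma,\lambda\in\ft$, a fundamental weight $\omega_i$, a set $\B$ of positive roots and an injection $\iota:\B\to R\cap\beta^\perp$ such that:

{\rm (i)} $R\cap\beta^\perp$ has rank $r-1$, $\ \la\beta,\gamma\ra\neq0$, $\ \la\beta,\lambda\ra=0$ and $\la\omega_i,\lambda\ra>0$;

{\rm (ii)} $\iota\alpha-\alpha$ is orthogonal to $\gamma$ and to $\lambda$ for all $\alpha\in\B$;

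{\rm (iii)} $\B$ contains every positive root which is positive on $\lambda$.}

\pf Take obstructing walls $(\gamma_n,Z_n)$ with points $\xi_n\in C$ tending to $0$. Apply Proposition 2.1 to each of them. By (3.1), the isotropy algebra $\h$ so obtained has semisimple rank at least $r-1$. The point $\zeta=\mu(z)$ is orthogonal to $[\h,\h]$, but not to $\gamma_n\in\h$. So the semisimple rank is exactly $r-1$, and $S=T$. It follows that $\zeta$ is a weight of $T$. If $\beta$ is the primitive weight on the ray of $\zeta$, then $0<\la\beta,\gamma_n\ra\leq c_n$.

Pass to a subsequence on which $\beta$, $\B$ and $\iota$ are constant. Since $\la\xi_n,\gamma_n/c_n\ra=1$ and $\xi_n\to0$ in $C$, we may also assume that $\la\omega_i,\gamma_n/c_n\ra\to+\infty$ for a fixed $i$. The points $\gamma_n/c_n$ lie in the polyhedron of those $y$ satisfying
$$\la\iota\alpha-\alpha,y\ra=0\ \ (\alpha\in\B),\qquad\la\alpha,y\ra\leq1\ \ (\alpha>0,\ \alpha\notin\B),\qquad0\leq\la\beta,y\ra\leq1.$$
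The linear function $\omega_i$ is unbounded above on this polyhedron. It is therefore positive on some vector $\lambda$ of the recession cone. Take this $\lambda$, and take $\gamma=\gamma_1$. $\Box$

\medskip
Let $\g$ be simple of rank two, so that the first hypothesis of Lemma 3.1 holds trivially. We show that its conclusion is impossible. By (i), $R\cap\beta^\perp=\{\pm\delta\}$ for a positive root $\delta$, and $\lambda$ is a positive multiple of $\delta$.

There is a positive root $\alpha\neq\delta$ with $\la\alpha,\delta\ra>0$. If $\delta$ is not simple, a suitable simple root will do. If $\delta$ is simple, reflect the other simple root in $\delta$. By (ii) and (iii), $\iota$ must send both $\alpha$ and $\delta$ to $\delta$, which contradicts injectivity. This proves Theorem 0.1 for $A_2$, $B_2$ and $G_2$.

\head{c) The case of $F_4$}

Number the simple roots so that $\alpha_1,\alpha_2$ have squared length $2$, $\alpha_3,\alpha_4$ have squared length $1$, and the Dynkin diagram is $1-2\Rightarrow3-4$. Write $n_1n_2n_3n_4$ for $\sum n_j\alpha_j$. The Weyl orbits of $\omega_4,\omega_1,\omega_3,\omega_2$ consist of the vectors in the root lattice of squared length $1,2,3,6$ respectively. For $x$ in one of these orbits, put
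$$\Phi_x=\{\alpha>0:\la\alpha,x\ra>0\}.$$

\stmt{Lemma 3.2.} {\it Suppose that $x$ has a positive coefficient on some simple root. Then $|\Phi_x|\geq8$. If $|\Phi_x|\leq9$, then $x$ appears in the following table.}

{\footnotesize
$$\begin{array}{r|l|l}
&x&\Phi_x\\ \hline
1&\alpha_1&1000,\,1100,\,1110,\,1111,\,1120,\,1121,\,1122,\,2342\\
2&\alpha_1-\alpha_2-2\alpha_3-2\alpha_4&1000,\,1100,\,1110,\,1111,\,1120,\,1121,\,1220,\,2342\\
3&\alpha_2&0100,\,0110,\,0111,\,1100,\,1220,\,1221,\,1222,\,1342\\
4&\alpha_3&0010,\,0011,\,0120,\,0121,\,1120,\,1121,\,1231,\,1242\\
5&\alpha_4&0001,\,0011,\,0111,\,0122,\,1111,\,1122,\,1222,\,1232\\
6&\alpha_4-\alpha_1-\alpha_2-\alpha_3&0001,\,0011,\,0111,\,0121,\,0122,\,1122,\,1222,\,1232\\ \hline
7&\alpha_1+\alpha_2&0100,\,1000,\,1100,\,1110,\,1111,\,1220,\,1221,\,1222,\,2342\\
8&\alpha_1-\alpha_3-\alpha_4&1000,\,1100,\,1110,\,1111,\,1120,\,1121,\,1220,\,1221,\,2342\\
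9&\alpha_1-\alpha_2-2\alpha_3&0001,\,1000,\,1100,\,1110,\,1111,\,1121,\,1122,\,1222,\,2342\\
10&\alpha_1-2\alpha_3-2\alpha_4&0100,\,1000,\,1100,\,1110,\,1111,\,1120,\,1220,\,1221,\,2342\\
11&\alpha_4-\alpha_2-\alpha_3&0001,\,0011,\,0122,\,1000,\,1111,\,1121,\,1122,\,1222,\,1232\\
12&\alpha_2+\alpha_3&0100,\,0110,\,0111,\,0120,\,0121,\,1220,\,1221,\,1231,\,1342\\
13&\alpha_2+2\alpha_3&0010,\,0110,\,0120,\,0121,\,1120,\,1220,\,1231,\,1242,\,1342\\
14&2\alpha_4-\alpha_1-\alpha_2&0001,\,0011,\,0111,\,0121,\,0122,\,1122,\,1222,\,1232,\,1242\\
15&\alpha_3+\alpha_4&0001,\,0010,\,0011,\,0121,\,0122,\,1121,\,1122,\,1232,\,1242\\
16&\alpha_4-\alpha_1-\alpha_2&0001,\,0010,\,0011,\,0111,\,0121,\,0122,\,1122,\,1232,\,1242
\end{array}$$}

\pf Each row is a direct computation, so the issue is completeness. Suppose first that $x$ is a root, necessarily positive. Simple roots have $|\Phi_x|=8$, and a simple reflection which raises $x$ increases $|\Phi_x|$ by one. This gives rows 1, 3, 4, 5, 7, 12, 13 and 15.

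Next let $x$ be conjugate to $\omega_3$. Choose a regular dominant $y$ with $\la x,y\ra>0$. The roots orthogonal to $x$ form a system of type $A_2+A_1$. Decompose the twenty roots positive on $x$ under this system. Their values on $y$ are
$$\pm t+3e;\qquad u_m\pm t+e,\quad u_m+4e,\quad-u_m+2e,\quad-u_m\pm2t+2e\quad(m=1,2,3),$$
where $e>0$, $t>0$, $u_1>u_2>u_3$ and $\sum u_m=0$. The number of positive values is $|\Phi_x|$, and the pattern of signs determines $x$.

If $t<3e$, each $m$ contributes at least three positive values, so $|\Phi_x|\geq11$. If $t>3e$, the points
$$2e-2t<-t-e<-4e<2e<t-e<2t+2e$$
divide $\R$ into intervals $I_1,\dots,I_7$, numbered from the left. On these intervals $u_m$ contributes $3,2,3,4,3,4,3$ positive values respectively. The pair $\pm t+3e$ contributes one. Since $\sum u_m=0$, we get $|\Phi_x|\geq8$. Moreover $|\Phi_x|\leq9$ only if $(u_3,u_2,u_1)$ lies in one of
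$$I_2\times I_2\times I_7,\quad I_1\times I_2\times I_7,\quad I_2\times I_3\times I_7,\quad I_2\times I_5\times I_5.$$
So there are at most four such $x$, and rows 6, 8, 11 and 16 supply four.

The similarity of $\ft$ which exchanges the rays of long and short roots gives the same count for the orbit of $\omega_2$. The four vectors are those in rows 2, 9, 10 and 14. $\Box$

\medskip
Suppose that $\la\omega_i,\lambda\ra>0$, and put $x=\omega_i$. Choose a {\it new} positive system in which $\lambda$ is dominant, and in which the roots vanishing on $\lambda$ and positive on $x$ are negative. In this system $x$ has a positive coefficient, and $\Phi_x$ is the set of roots positive on both $x$ and $\lambda$. These roots were also positive in the old system. So Lemma 3.2 gives $d_G\geq8$. A semisimple Lie algebra of rank at most two has at most six positive roots, and hence Lemma 3.1 applies.

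Suppose that the data of Lemma 3.1 exist, and pass to the new positive system. Then $\Phi_x\subset\B$, so $R\cap\beta^\perp$ has at least eight positive roots. It must be of type $B_3$ or $C_3$, and we can rescale $\beta$ to be a root. Under the stabilizer of $\lambda$ in the Weyl group, $\beta$ is conjugate to a simple root $\alpha_k$ vanishing on $\lambda$. The positive roots orthogonal to $\alpha_k$ are
$$\begin{array}{ll}
k=1:&0010,\ 0001,\ 0011,\ 1220,\ 1221,\ 1222,\ 1231,\ 1232,\ 1242;\\
k=2:&0001,\ 0120,\ 0121,\ 0122,\ 1110,\ 1111,\ 1231,\ 1232,\ 2342;\\
k=3:&1000,\ 0100+0010,\ 1110,\ 1220,\ 0122,\ 1122,\ 1232,\ 1342,\ 2342;\\
k=4:&1000,\ 0100,\ 1100,\ 0121,\ 1121,\ 1221,\ 1242,\ 1342,\ 2342.
\end{array}$$

Write $[n_1n_2n_3n_4]=n_1p+n_2q+n_3r+n_4s$ for the value of a root on $\lambda$, where $p,q,r,s\geq0$. Let ${\cal S}$ be the multiset of values of $\Phi_x$, all of which are positive. Let ${\cal L}$ be the multiset of nonzero values in the $k$-th list. By Lemma 3.1(ii), ${\cal S}\subset{\cal L}$. Hence $x$ is in the table, and:

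\smallskip
{\it In rows 1--6, exactly one of the nine values in the list is zero or omitted from ${\cal S}$. In rows 7--16, none is.}

\smallskip
We go through the four lists. If $r=s=0$ we can replace $k=4$ by $k=3$. If $p=q=0$ we can replace $k=2$ by $k=1$.

\medskip
{\it Case $k=4$, with $s=0<r$.} The roots $1242$, $1342$ and $2342$ have larger values than all other roots. Rows 1--6 contain at most one of them, and rows 7--16 at most two. This is impossible.

\medskip
{\it Case $k=3$, with $r=0$.} The list has values
$$p,\ q,\ p+q,\ p+2q,\ q+2s,\ p+q+2s,\ p+2q+2s,\ [1342],\ [2342].$$
Suppose $q>0$. Then $1342$ and $2342$ have larger values than all other roots, and no row contains both. So we are in row 1, 2 or 3, and the seven smallest elements of ${\cal S}$ are the first seven values above.

In row 1 these elements are at most $p+q+2s$, so $p+2q+2s$ is missed. In row 2, $\la x,\lambda\ra>0$ gives $p>q$; all elements are at least $p$, so $q$ is missed. In row 3, cancelling common terms leaves
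$$\{q,\ q+s,\ p+2q+s\}=\{p,\ q+2s,\ p+q+2s\}.$$
The maxima give $s=q$. Then $\{q,2q\}=\{p,3q\}$, which is false.

Suppose $q=0$. Then $p,s>0$ and
$${\cal S}={\cal L}=\{p,\,p,\,p,\,2s,\,p+2s,\,p+2s,\,p+2s,\,2p+2s\}.$$
The last value forces $2342\in\Phi_x$, so we are in row 1 or 2. But then $[1111]=[1121]=p+s$ occurs twice in ${\cal S}$ and at most once in ${\cal L}$.

\medskip
{\it Case $k=2$, with $q=0<p$.} The list has values
$$s,\ 2r,\ 2r+s,\ 2r+2s,\ p+r,\ p+r+s,\ p+3r+s,\ [1232],\ [2342].$$
Suppose $2342\notin\Phi_x$. Then $[2342]$ is omitted, so we are in rows 3--6, with $r,s>0$ and $\max{\cal S}=[1232]$. This excludes rows 3 and 4. In rows 5 and 6 the value $p+2r+2s$ occurs twice. In ${\cal L}$, only $p+3r+s$ can take this value.

Suppose $2342\in\Phi_x$. All other elements of ${\cal S}$ are then at most $[1222]$. Either $r=0$, or $[1232]$ is omitted. In both cases we are in row 1 or 2, and $s>0$. If $r=0$, then $p$ occurs four times in ${\cal S}$ and at most three times in ${\cal L}$. If $r>0$, then $\min{\cal S}=p$ occurs twice, which forces $s=2r=p$. But then $[1231]=7r$ is omitted as well.

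\medskip
{\it Case $k=1$, with $p=0$.} The list has values
$$r,\ s,\ r+s,\ 2q+2r,\ 2q+2r+s,\ 2q+2r+2s,\ 2q+3r+s,\ [1232],\ [1242].$$
Rows 1, 2 and 7--11 contain $1000$, whose value is zero, so they are excluded. In rows 3 and 12 we have $q>0$, so $[1342]>\max{\cal L}$. In row 13 we have $r>0$, so two elements of ${\cal S}$ but only one of ${\cal L}$ are at least $[1242]$.

In row 4 we have $r>0$. Cancel $0010$, $0011$, $1231$ and $1242$. The remaining elements of ${\cal S}$ are at most $q+2r+s$, so $[1232]$ is omitted. Hence $s>0$, and then $[1222]$ is omitted too.

In rows 5, 6 and 14 we have $s>0$. After cancelling $0001$, all elements of ${\cal S}$ exceed $r$. So $r$ is zero or omitted, which excludes row 14. In rows 5 and 6 the maxima give $[1232]=[1242]$, so $r=0$ and $q>0$. Then $2q+2s$ occurs three times in ${\cal L}={\cal S}$, but only twice in these rows.

In rows 15 and 16 we have $r,s>0$. Cancelling common roots leaves
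$$\{y,\ q+2r+s,\ q+2r+2s,\ q+2r+2s\}=\{2q+2r,\ 2q+2r+s,\ 2q+2r+2s,\ 2q+3r+s\},$$
where $y=q+2r+s$ in row 15 and $y=q+r+s$ in row 16. This forces $q=0$, then $r=s$, and then $y=2r$. So we are in row 16, and we may scale $\lambda$ to $(p,q,r,s)=(0,0,1,1)$.

\medskip
To exclude this last possibility we use $\gamma$. Up to sign, $\beta$ is $\alpha_1$, $\alpha_2$ or $\alpha_1+\alpha_2$. The map $\iota$ is a bijection from $\Phi_x$ to the positive roots in $\beta^\perp$. Let $D_v$ be the sum of $\iota\alpha-\alpha$ over the $\alpha\in\Phi_x$ with $\la\alpha,\lambda\ra=v$. Each $D_v$ is orthogonal to $\gamma$. The positive roots orthogonal to $\alpha_1+\alpha_2$ are
$$0001,\ 0110,\ 0111,\ 1120,\ 1121,\ 1122,\ 1231,\ 1232,\ 1342.$$
From this list and the earlier ones we find
$$\begin{array}{lll}
\beta=\alpha_1:&D_3=\alpha_1+\alpha_2,&D_4-D_2=\alpha_2;\\
\beta=\alpha_2:&D_6=\alpha_1+\alpha_2,&D_2-D_4=\alpha_1;\\
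\beta=\alpha_1+\alpha_2:&D_3=\alpha_1,&D_6=\alpha_2.
\end{array}$$
In each case $\la\beta,\gamma\ra=0$, contrary to Lemma 3.1(i). This completes the proof of the first assertion of Theorem 0.1. $\Box$

\head{d) The lower bound in Theorem 0.2}

For $SU(2)$, the ball $\|a\|<1/2$ contains no nonzero weight, which is all we need.

Let $G=SU(3)$, and suppose that $\xi=x_1\omega_1+x_2\omega_2\in C$ lies on an obstructing wall, with $\|\xi\|<1/3$. This inequality means
$$2x_1+x_2<1,\qquad x_1+2x_2<1.\eqno(3.2)$$
If two roots take the same value on $\gamma$, then $\gamma$ is a permutation of $(1,0,-1)$ or of $\pm(1,1,-2)$. This gives $c\leq3\|\xi\|<1$, which is impossible.

So the six values are distinct, and $\mu(Z)\subset\ft$ is a segment whose endpoints are nonzero weights. For $\alpha\in\B$, (1.3) gives $n_Z(\la\alpha,\gamma\ra)=0$. By Lemma 1.1, the coroot $\alpha^\vee$ is nonnegative on $\mu(Z)$.

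Suppose that $\B$ contains two roots. By (3.2), the sum of their coroots is less than $1$ at $\xi$. It is a nonnegative integer at each endpoint, so it vanishes at one of them. That endpoint is then $0$, a contradiction.

Suppose that $\B$ contains no simple root. Then $c=\la\xi,\gamma\ra\leq c\la\xi,\rho^\vee\ra=c(x_1+x_2)<c$, which is absurd.

By symmetry, only $\B=\{\alpha_1\}$ remains. Since $x_1<1$, one endpoint is a nonzero integer multiple of $\omega_2$. Put $g_j=\la\omega_j,\gamma\ra$. Then $|g_2|\leq c$. Also $g_1+g_2\leq c$, because the root $\omega_1+\omega_2$ is not in $\B$. Hence
$$c=x_1(g_1+g_2)+(x_2-x_1)g_2\leq c\max(x_2,\,2x_1-x_2)<c,$$
again a contradiction. Thus $\{\|a\|<1/3\}\subset{\bf O}_G$. $\Box$

\head{\S 4. Counterexamples}

We construct pairs of manifolds which have the same reduction at $a$ but different invariant quantizations.

\head{a) A comparison lemma}

\stmt{Lemma 4.1.} {\it Let $\Omega\subset C$ be open and let $b\geq2$ be an integer. Suppose that there is a closed connected prequantized Hamiltonian $G\times S^1$-manifold $(X,L_X)$, with moment map $(\nu,h)$, such that:

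{\rm (i)} the circle acts freely on $h^{-1}(\{-1,1,b\})$;

{\rm (ii)} $(0,0)$ is in the moment image, and the multiplicities $m_l$ of the circle weights $l$ in $Q(X,L_X)^G$ satisfy $m_0=1$ and $m_{-1}=0$;

{\rm (iii)} $h>1$ on $\nu^{-1}(\Omega)$, and $\Omega\cap\nu(\{h\leq b\})$ has nonempty interior in $\ft$.

\noindent Then $\Omega\not\subset{\bf O}_G$.}

\pf Let $N_1$ and $N_2$ be the prequantized toric surfaces with polygons
$$P_1=[-1,b]\times[0,3],\qquad P_2=P_1\cap\{x+y\geq1\}.$$
Let the circle act on them with moment map $-x$. It acts freely away from its fixed points, and these lie over $x=-1,1,b$. By (i), the reduction $M_i=\{h=x\}/S^1$ of $X\times N_i$ is smooth. It is a closed connected Hamiltonian $G$-manifold with a prequantum line bundle $L_i$. By (ii), its zero level is nonempty.

Quantization commutes with this circle reduction, equivariantly for $G$ [M, Theorem 1.1]. Thus $\dim Q(M_i,L_i)^G$ is the sum of $m_x$ over the lattice points $(x,y)$ of $P_i$. It follows that
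$$\dim Q(M_1,L_1)^G-\dim Q(M_2,L_2)^G=m_0+2m_{-1}=1.$$

By (iii) and Sard's theorem, some $a\in\Omega$ is a shift for both manifolds. The two reductions at $a$ involve only the parts of $N_1$ and $N_2$ where $x>1$. These parts are isomorphic together with their line bundles, since $N_2$ is a symplectic cut of $N_1$. So the right sides of (0.1) agree, and (0.1) fails for $M_1$ or for $M_2$. $\Box$

\medskip
{\it End of the proof of Theorem 0.2}. Suppose that ${\bf O}_G$ is larger than the ball $\|a\|<1/n$. Then it contains a nonempty bounded open set $\Omega\subset C$ on which, say, the smallest eigenvalue satisfies $a_n<-1/n$. The case $a_1>1/n$ is dual.

Take $X=\mathbb P({\rm End}(\C^n)\oplus\C)$ with the line bundle ${\cal O}(b+1)$. Let $G$ act on ${\rm End}(\C^n)$ by left multiplication, and let the circle act on it by scalars. After dualizing the action if necessary, the moment polytope is
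$$\{(a,h):a\in\overline C,\ 0\leq h\leq b+1,\ a_n+h/n\geq0\}.$$
For large $b$, all hypotheses of Lemma 4.1 hold. This is a contradiction. $\Box$

\head{b) The remaining groups}

\stmt{Lemma 4.2.} {\it Suppose that $G$ is not in the list of Theorem 0.1. Then there are closed connected subgroups $K\subset H\subset G$, with $K$ normal in $H$ and $H/K\cong S^1$, such that the closed cone $G\cdot\fk^\perp$ is nowhere dense in $\g$.}

\pf If $\g$ is not simple, write $G$ as an almost direct product of nontrivial closed connected normal subgroups $K$ and $K'$. Let $H$ be generated by $K$ and a circle in $K'$. Then $G\cdot\fk^\perp=\fk'$.

If $\g$ is simple, we take for $H$ a Levi subgroup with one-dimensional center, and for $K$ its derived group.

For $\mathfrak{su}(n-1)\subset\mathfrak{su}(n)$ with $n\geq4$, each element of $\fk^\perp$ has an eigenvalue of multiplicity at least $n-2$. For $\mathfrak{so}(n-2)\subset\mathfrak{so}(n)$ with $n\geq7$, each element of $\fk^\perp$ has rank at most $4$. For $\mathfrak{sp}(n-1)\subset\mathfrak{sp}(n)$ with $n\geq3$, each has quaternionic rank at most $2$. In all three cases $G\cdot\fk^\perp$ contains no regular element.

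For $D_5\subset E_6$, $E_6\subset E_7$ and $E_7\subset E_8$, the manifold $G\times_K\fk^\perp$ has dimension $66$, $110$ and $230$ respectively. These are less than the dimensions $78$, $133$ and $248$ of $\g$. $\Box$

\medskip
{\it End of the proof of Theorem 0.1}. Let $K$ and $H$ be as in Lemma 4.2, and let $\chi:H\to S^1$ be the quotient character. Scale the metric so that $|\chi|=1$. Suppose that ${\bf O}_G$ is nonempty. It then contains a nonempty bounded convex open set $\Omega\subset C$ whose closure misses $G\cdot\fk^\perp$. So there is $\delta>0$ such that every point of $G\cdot\Omega$ has a $\fk$-component of norm at least $\delta$. We construct a manifold $X$ satisfying Lemma 4.1.

Choose an $H$-module $V_0$ whose symmetric algebra contains every irreducible $H$-module. For instance, take enough copies of a faithful representation and of its dual. Let $A$ bound the norms of the weights of $V_0$. For an integer $u>A$, let $V$ be the dual of $V_0\otimes\chi^u$, and put
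$$Y=G_\C\times_{H_\C}V.$$
This is a smooth affine variety. Let ${\cal A}$ be the line bundle on $Y$ induced by $\chi^{-1}$. By Frobenius reciprocity, the multiplicity of the irreducible $G$-module $V_\lambda$ in $H^0(Y,{\cal A}^l)$ is
$$\sum_{j\geq0}\dim{\rm Hom}_H\big(V_\lambda,\ S^jV_0\otimes\chi^{uj-l}\big).\eqno(4.1)$$

Suppose that the $j$-th term is nonzero, and let $\kappa$ be the highest weight of a common constituent. Then $\kappa$ lies in the projection of ${\cal O}_\lambda$ to $\h$ [GS1]. Also $|\kappa-(uj-l)\chi|\leq Aj$. Therefore
$$l\geq(u-A)j-|\lambda|,\qquad|\kappa|_\fk|\leq Aj.\eqno(4.2)$$
If $\lambda/m\in\Omega$ for an integer $m\geq1$, the second inequality gives $Aj\geq\delta m$. Since $\Omega$ is bounded, we can fix $u$ so large that the first inequality then gives
$$l/m\geq2.\eqno(4.3)$$
For $\lambda=0$, (4.1) and (4.2) show that $H^0(Y,{\cal O})^G=\C$ and $H^0(Y,{\cal A}^{-1})^G=0$.

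Next choose $m_*\geq1$ and dominant weights $\lambda_i$ such that the points $\lambda_i/m_*$ are the vertices of a full-dimensional simplex in $\Omega$. By the choice of $V_0$, each $V_{\lambda_i}$ occurs in some $H^0(Y,{\cal A}^{l_i})$. Fix an integer $b\geq\max_i l_i/m_*$.

By equivariant resolution of singularities, $Y$ has a smooth projective $G_\C$-compactification $\overline Y$ with an invariant effective ample divisor $D$ whose support is $\overline Y\setminus Y$. Extend ${\cal A}$ equivariantly to $\overline Y$. Let $X$ be the $\mathbb P^1$-bundle $\mathbb P({\cal O}\oplus{\cal A})$ over $\overline Y$, with the circle rotating its fibers. For an integer $k$, let $L_X$ be the equivariant line bundle whose $m$-th power has direct image
$$\bigoplus_{l=-2m}^{(b+1)m}{\cal A}^l(mkD),$$
where the circle has weight $l$ on the $l$-th summand.

For large $k$, the bundle $L_X$ is ample and has no higher cohomology, by Serre's theorem. For large $k$, each $V_{\lambda_i}$ also occurs in $H^0(\overline Y,{\cal A}^{l_i}(m_*kD))$. Fix such a $k$. An invariant Hermitian metric of positive curvature on $L_X$ makes $X$ a prequantized Hamiltonian $G\times S^1$-manifold.

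The circle acts freely where $-2<h<b+1$, which gives condition (i) of Lemma 4.1. By the theorem of Mumford and Brion [B], the moment polytope of $X$ is the closure of the set of points $(\lambda,l)/m$ such that $V_\lambda$ occurs with circle weight $l$ in $H^0(X,L_X^m)$. All these sections restrict injectively to $Y$. The canonical section of ${\cal O}(kD)$, together with the computation for $\lambda=0$, now gives (ii). By (4.3), $h\geq2$ on $\nu^{-1}(\Omega)$. By convexity, $\nu(\{h\leq b\})$ contains the simplex chosen above. This gives (iii).

Lemma 4.1 now contradicts $\Omega\subset{\bf O}_G$. Hence ${\bf O}_G$ is empty. $\Box$

\head{c) Further remarks}

Let $G$ be any semisimple group and let $\lambda\in\mu(M)$ be a regular dominant weight. All isotropy groups of $M\times{\cal O}_{-\lambda}$ are abelian. By Theorem 0.3, the multiplicity of $V_\lambda$ in $Q(M,L)$ can therefore be computed at any shift of this product in a ball that is independent of both $M$ and $\lambda$.

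Our proofs also give a gap theorem for moment polytopes. Suppose that $\mu(M)\cap\overline C$ is full-dimensional. A facet not containing $0$ lies in the supports of walls with $\eta=0$, and such walls are obstructing. So, for the groups in Theorem 0.1, the polytope coincides with its tangent cone at $0$ inside a ball depending only on $G$.

The subgroups in Lemma 4.2 have the property that most coadjoint orbits miss $\fk^\perp$. For related work on when a subgroup has invariants in almost all representations, see [TS].

Finally, we have not determined the exact shape of ${\bf O}_G$ in types $B_2$, $G_2$ and $F_4$, or for $PU(3)$. For these groups the proof gives a ball without computing its radius. The reductions $M_a$ in our counterexamples are in general orbifolds, as allowed in [TZ1] and [MS].

\head{References}

\noindent[B] M. Brion, Sur l'image de l'application moment. {\it Lecture Notes in Math.} 1296, Springer, 1987, pp. 177--192.

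\noindent[DGMW] H. Duistermaat, V. Guillemin, E. Meinrenken and S. Wu, Symplectic reduction and Riemann--Roch for circle actions. {\it Math. Res. Lett.} 2 (1995), 259--266.

\noindent[GS1] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations. {\it Invent. Math.} 67 (1982), 515--538.

\noindent[GS2] V. Guillemin and S. Sternberg, {\it Symplectic Techniques in Physics}. Cambridge Univ. Press, 1984.

\noindent[K1] F. C. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic Geometry}. Princeton Univ. Press, 1984.

\noindent[K2] F. C. Kirwan, Convexity properties of the moment mapping, III. {\it Invent. Math.} 77 (1984), 547--552.

\noindent[L] E. Lerman, Symplectic cuts. {\it Math. Res. Lett.} 2 (1995), 247--258.

\noindent[M] E. Meinrenken, Symplectic surgery and the Spin$^c$-Dirac operator. {\it Adv. Math.} 134 (1998), 240--277.

\noindent[MS] E. Meinrenken and R. Sjamaar, Singular reduction and quantization. {\it Topology} 38 (1999), 699--762.

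\noindent[P1] P.-E. Paradan, Localization of the Riemann--Roch character. {\it J. Funct. Anal.} 187 (2001), 442--509.

\noindent[P2] P.-E. Paradan, Jump formulas in Hamiltonian geometry. arXiv:math/0411306.

\noindent[R] N. Ressayre, Geometric invariant theory and the generalized eigenvalue problem. {\it Invent. Math.} 180 (2010), 389--441.

\noindent[T] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152 (2000), 1--43.

\noindent[TS] V. Tsanov and Y. Staneva, On reductive subgroups of reductive groups having invariants in almost all representations. arXiv:2110.11066.

\noindent[TZ1] Y. Tian and W. Zhang, Quantization formula for singular reductions. arXiv:dg-ga/9706010.

\noindent[TZ2] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg. {\it Invent. Math.} 132 (1998), 229--259.

\noindent[VW] M. Vergne and M. Walter, Inequalities for moment cones of finite-dimensional representations. arXiv:1410.8144.

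\end{document}
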